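# A short proof of the integrality of projective quantum invariants at prime roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le proved that, for every simple Lie algebra, the projective quantum invariant of a closed 3-manifold at a root of unity of prime order is a cyclotomic integer. We give a short proof that is uniform in the Lie algebra. On a 0-framed unknot we replace the Kirby colour by an explicit sum of products of binomials, and the required divisibility follows by counting factors.

## 1. Introduction

Let $\mathfrak g$ be a simple complex Lie algebra of rank $\ell$, with Weyl group $W$ and Coxeter number $h$. All 3-manifolds are closed, connected and oriented.

**Theorem.** *Let $r>h$ be a prime and $\xi$ a primitive $r$-th root of unity. Then $\tau_M^{P\mathfrak g}(\xi)\in\mathbb Z[\xi]$ for every 3-manifold $M$.*

This contains the main theorem of Le's paper, the integrality theorem [L, Theorem 4.1]. There $r$ is a prime with $r\ge dh^\vee$ and $r\nmid |W|\det(a_{ij})$. These conditions imply $r>h$, since $dh^\vee\ge h$ and $h$ divides $|W|$. We do not discuss the splitting formula or the perturbative expansion in [L].

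**Previous proofs.** For $\mathfrak{sl}_2$ the theorem is due to H. Murakami [Mu] and Masbaum–Roberts [MR]. Takata–Yokota [TY] treated $\mathfrak{sl}_n$, and Masbaum–Wenzl [MW] treated classical Lie algebras. There are two main methods.

* The method of [MR, MW], see also [B], passes to $|\tau_M|^2=\tau_{M\#-M}$. It is short for $\mathfrak{sl}_2$, but it needs integral idempotents, or an integral form of the modular category. Chen [C] later constructed integral categories for large primes outside types $E_8$, $F_4$ and $G_2$.
* Le's method [L] covers all $\mathfrak g$. It uses the Kontsevich integral to show that the Taylor coefficients of link invariants are polynomials in the colours, with a degree bound. It then uses the affine Weyl symmetry of link invariants, a divisibility theorem for sums of integer-valued polynomials, and the valuations of lattice Gauss sums.

Chen–Le [CL] extended Le's theorem to manifolds containing ribbon graphs. At roots of unity of composite order, integrality is known for $\mathfrak{sl}_2$ [BCL] and for integral homology spheres [HL]. I know of no proof for all $\mathfrak g$ and all $M$ that is simpler than Le's.

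**What is new.** We keep the Masbaum–Roberts idea of passing to $M\#-M$. The new step is the proof of Proposition 3, where one explicit colour, formula (7), replaces the construction of an integral category. The integrality proof uses none of the four ingredients of Le's method listed above, and no representation theory at roots of unity.

The proof occupies Sections 3–5. So that it depends on no result of [L], the Appendix also checks that the invariant is well defined.

## 2. Definitions and standard facts

### Characters

Let $Y$ be the root lattice, $\alpha_1,\dots,\alpha_\ell$ the simple roots, and $\rho$ the half-sum of the positive roots. Normalise the inner product so that short roots have square length 2. Then $Y$ is an even lattice and pairs integrally with all weights. Write $\varepsilon$ for the sign character of $W$ and $w_0$ for its longest element.

The set $P=\rho+Y$ is $W$-stable, and $P+P=Y$. Let $P_+$ be its set of strictly dominant elements. For $\mu\in P_+$, let $\chi_\mu$ be the character of the simple $\mathfrak g$-module of highest weight $\mu-\rho$. Put
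$$A=\mathbb Z[v^{\pm1}],\qquad q=v^2,\qquad R=A[Y]^W .$$
The $\chi_\mu$ form an $A$-basis of $R$. For $x=\sum_\beta x_\beta e^\beta\in R$ and $\nu\in P$, put
$$x(\nu)=\sum_\beta x_\beta\, q^{(\beta|\nu)}\in A .$$
Define
$$d_\mu=\chi_\mu(\rho),\qquad S(\mu,\nu)=\sum_{w\in W}\varepsilon(w)\,q^{(\mu|w\nu)},\qquad \psi=S(\rho,\rho).$$
These lie in $A$, because $2P\subset Y$. Weyl's character formula gives, for $\mu,\nu\in P_+$,
$$\psi\, d_\mu=S(\mu,\rho),\qquad \psi\, d_\nu\,\chi_\mu(\nu)=S(\mu,\nu). \tag{1}$$

### Link invariants

Embed $A$ in $\mathbb C[[\hbar]]$ by $v=e^{\hbar/2}$. Consider the ribbon category of $U_\hbar(\mathfrak g)$-modules that are free of finite rank over $\mathbb C[[\hbar]]$ and have weights in $Y$. We use three standard facts about it. See [K, Part IV] and [T] for (Q1) and (Q3).

**(Q1) Complete reducibility.** Every object is a direct sum of modules $V_\mu$, $\mu\in P_+$, where $V_\mu$ has character $\chi_\mu$. The module $\operatorname{Hom}(V_\mu,V_\nu)$ is $\mathbb C[[\hbar]]$ if $\mu=\nu$, and zero otherwise.

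**(Q2) Integral matrices.** The $V_\mu$ have bases of weight vectors such that, using these bases, their duals and their tensor products, the operator of every coloured framed tangle has entries in $A$. This is Lusztig's integrality of the $R$-matrix [Lu, Corollary 24.1.6]; see also [CL, §§2.1, 3.1].

**(Q3) Basic values.** The quantum dimension of $V_\mu$ is $d_\mu$, and its twist is $\theta_\mu=q^{(|\mu|^2-|\rho|^2)/2}$. A 0-framed meridian coloured $V_\mu$, with the standard orientation, acts on a strand coloured $V_\nu$ by the scalar $\chi_\mu(\nu)$. Reversing a component amounts to dualising its colour. Taking the mirror image of a link replaces $v$ by $v^{-1}$.

Identify $V_\mu$ with $\chi_\mu$ and extend multilinearly. A framed oriented link $L$ with colours $x_1,\dots,x_m\in R$ then has an invariant $J_L(x_1,\dots,x_m)\in A$.

For a family $c=(c_\nu)_{\nu\in P_+}$ in $\mathbb C[[\hbar]]$, let $[c]$ be the operator that acts on any module by $c_\nu$ on each summand $V_\nu$. By (Q1), (Q3) and naturality of the braiding,
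$$\text{a 0-framed circle coloured }x\text{ around a bundle of strands acts as }[(x(\nu))_\nu]. \tag{2}$$

### The root of unity

Fix $r$ and $\xi$ as in the Theorem; note that $r$ is odd. Specialise $A\to\mathbb Z[\xi]$ by $v\mapsto\xi^{(r+1)/2}$, so that $q\mapsto\xi$. **We write $\doteq$ for equality after this specialisation.** Recall that $\pi=1-\xi$ is prime in $\mathbb Z[\xi]$, and that
$$r=\prod_{j=1}^{r-1}(1-\xi^j)=\text{unit}\cdot\pi^{r-1}.$$

The determinant of the matrix $((\alpha_i|\alpha_j))$ equals $h$ in type $A$. In the other types it has no prime factor greater than 3, while $h\ge4$. So it is prime to $r$, and for $\beta\in Y$ we have
$$(\alpha_i|\beta)\equiv0 \pmod r\ \text{ for all }i\quad\Longleftrightarrow\quad\beta\in rY. \tag{3}$$
Orthogonality of characters of $Y/rY$ therefore gives
$$\sum_{\mu\in P/rY}\xi^{(\mu|\beta)}=\begin{cases}r^\ell&\text{if }\beta\in rY,\\0&\text{if }\beta\in Y\smallsetminus rY.\end{cases} \tag{4}$$

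Let $\alpha_0$ be the highest short root, and put
$$\Lambda=\{\mu\in P_+:(\mu|\alpha_0)<r\}.$$
This is the set of points of $P$ in the open fundamental alcove of the affine Weyl group $W_r=W\ltimes rY$. Thus each $W_r$-orbit in $P$ either is free and meets $\Lambda$ exactly once, or consists of points fixed by affine reflections [H, Chapter 4]. We have $\rho\in\Lambda$, since $(\rho|\alpha_0)=h-1$.

### The 3-manifold invariant

The Kirby colour is $\omega=\sum_{\mu\in\Lambda}d_\mu\chi_\mu\in R$. Let $F_L\in\mathbb Z[\xi]$ be the specialisation of $J_L(\omega,\dots,\omega)$. Write $F_\pm$ for its values on the $\pm1$-framed unknots.

Suppose $M$ is obtained by surgery on $L$, and the linking matrix of $L$ has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. Then
$$\tau_M=\tau_M^{P\mathfrak g}(\xi)=\frac{F_L}{F_+^{\sigma_+}F_-^{\sigma_-}} .$$
This is the definition in [L, §3]. (The quantities specialised there are Laurent polynomials in $q$, so our choice of a square root of $\xi$ does not change their values.) The Appendix shows that $F_\pm\ne0$ and that $\tau_M$ does not depend on $L$.

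Split unions and mirror images of surgery links give
$$\tau_{M\#M'}=\tau_M\tau_{M'},\qquad \tau_{-M}=\overline{\tau_M}.$$

## 3. Two elementary lemmas

The first lemma lets us ignore summands whose quantum dimension vanishes at $\xi$. The statement is essentially [L, Proposition 1.6]; we prove it by comparing characters.

**Lemma 1.** *Let $K$ be a link with colours in $R$, and let $\Delta$ be a disc transverse to $K$. There are $t_\nu\in A$, almost all zero, such that for every family $c$, inserting $[c]$ on the strands crossing $\Delta$ gives the value $\sum_\nu t_\nu d_\nu c_\nu$.*

*Proof.* By multilinearity, assume the colours are modules $V_\mu$. Cutting along $\Delta$ presents $K$ as the closure of a tangle. Let $f$ be its operator, acting on the tensor product $V$ of the colours, or their duals, at the cut.

By (Q1), $V=\bigoplus_\nu V_\nu\otimes N_\nu$ and $f=\bigoplus_\nu 1\otimes f_\nu$. Put $t_\nu=\operatorname{tr}f_\nu$. The value in question is the quantum trace of $f\circ[c]$, which is $\sum t_\nu d_\nu c_\nu$. Taking ordinary traces on the weight spaces $V[\beta]$ gives
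$$\sum_\nu t_\nu\chi_\nu=\sum_{\beta\in Y}\operatorname{tr}\bigl(f|_{V[\beta]}\bigr)\,e^\beta .$$
The left side is $W$-invariant, and the right side has coefficients in $A$ by (Q2). So this element lies in $R$, and its coordinates $t_\nu$ lie in $A$. ∎

The second lemma is the usual killing property of the Kirby colour. Let $\delta$ be the indicator function of the orbit $W_r\rho\subset P$.

**Lemma 2.** *Let $D\in\mathbb Z[\xi]$ be the specialisation of $\omega(\rho)$. Then $\psi^2D\doteq\pm r^\ell$, and*
$$d_\nu\,\omega(\nu)\doteq D\,d_\nu\,\delta(\nu)\qquad\text{for all }\nu\in P_+. \tag{5}$$

*Proof.* After specialisation, $S(\mu,\nu)$ is $rY$-periodic and $W$-anti-invariant in $\mu$. So it vanishes when $\mu$ is fixed by an affine reflection. By (1),
$$\psi^2d_\nu\,\omega(\nu)=\sum_{\mu\in\Lambda}S(\mu,\rho)S(\mu,\nu)\doteq\frac1{|W|}\sum_{\mu\in P/rY}S(\mu,\rho)S(\mu,\nu)\doteq\sum_{w\in W}\varepsilon(w)\sum_{\mu\in P/rY}\xi^{(\mu|\rho+w\nu)}. \tag{6}$$
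In the last step we expanded both factors and absorbed one Weyl group element into $\mu$.

By (4), only those $w$ with $w\nu\equiv-\rho=w_0\rho\pmod{rY}$ contribute. If $\nu\notin W_r\rho$, there are none. If $\nu=\rho$, only $w_0$ contributes, because the orbit of $\rho$ is free. Hence $\psi^2D\doteq\varepsilon(w_0)r^\ell$.

In particular $\psi$ does not specialise to zero, so (5) holds for $\nu\notin W_r\rho$. For $\nu\in W_r\rho$ it holds because the specialisation of $x(\nu)$ is $W_r$-invariant in $\nu$ for every $x\in R$. ∎

## 4. The key divisibility

**Proposition 3.** *Suppose that $g$ components of a framed link $L$ form a 0-framed unlink. Then $D^g$ divides $F_L$ in $\mathbb Z[\xi]$.*

*Proof.* Put $N=\ell(r-1)$ and define the colour
$$z=\sum_{w\in W}\ \prod_{i=1}^{\ell}\ \prod_{j=1}^{r-1}\bigl(1-q^{\,j-(\alpha_i|\rho)}\,e^{w\alpha_i}\bigr)\in R. \tag{7}$$
Its values are
$$z(\nu)=\sum_{w\in W}\ \prod_{i=1}^{\ell}\ \prod_{j=1}^{r-1}\bigl(1-q^{\,j+(\alpha_i|w\nu-\rho)}\bigr).$$
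Let $Z\in A$ be the invariant of $L$ with colour $z$ on the $g$ given components and colour $\omega$ on the others. We examine $Z$ at $v=1$ and at the root of unity.

*At $v=1$.* Each term of $z(\nu)$ is a product of $N$ factors divisible by $\hbar$. By (2), a 0-framed circle coloured $z$ around any bundle of strands therefore acts as $\hbar^N$ times a $\mathbb C[[\hbar]]$-linear operator.

The $g$ components bound disjoint discs, so $L$ has a diagram in which they appear as $g$ separate circles of this kind. Hence $Z\in\hbar^{gN}\mathbb C[[\hbar]]$. That is, the Laurent polynomial $Z$ vanishes to order at least $gN$ at $v=1$. Since $v-1$ is monic, $Z\in(v-1)^{gN}A$. It follows that
$$\text{the specialisation of }Z\text{ lies in }\ \pi^{gN}\mathbb Z[\xi]=r^{g\ell}\,\mathbb Z[\xi]. \tag{8}$$

*At the root of unity.* For an integer $a$, the product $\prod_{j=1}^{r-1}(1-\xi^{j+a})$ is $r$ if $r\mid a$, and zero otherwise. By (3), the $w$-th term of $z(\nu)$ thus specialises to $r^\ell$ if $w\nu-\rho\in rY$, and to zero otherwise. Since the orbit of $\rho$ is free, $z(\nu)\doteq r^\ell\delta(\nu)$. Comparing with (5) gives
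$$r^\ell\,d_\nu\,\omega(\nu)\doteq D\,d_\nu\,z(\nu)\qquad\text{for all }\nu\in P_+ .$$
By (2) and Lemma 1, changing the colour of a 0-framed unknotted component from $z$ to $\omega$ therefore multiplies the specialised invariant by $D/r^\ell$. This holds whatever colours in $R$ the other components carry. Making this change $g$ times gives
$$F_L\doteq D^g\cdot Z/r^{g\ell}.$$
By (8), this lies in $D^g\,\mathbb Z[\xi]$. ∎

## 5. Proof of the Theorem

**Step 1: the denominator.** By (2) and (5), the 0-framed Hopf link $H$ has
$$F_H\doteq\sum_{\nu\in\Lambda}d_\nu^2\,\omega(\nu)\doteq D .$$
Surgery on $H$ gives $S^3$, and $\sigma_+=\sigma_-=1$. Since $\tau_{S^3}=1$, we get $F_+F_-=D$. By Lemma 2, $D$ divides $r^\ell$. So $\tau_M\in\mathbb Z[\xi][1/\pi]$ for every $M$.

**Step 2: the double.** Let $M_0$ be $M$ with an open ball removed. A Heegaard splitting of genus $g$ decomposes $M_0$ into one 0-handle, $g$ 1-handles and $g$ 2-handles. The 4-manifold $M_0\times[0,1]$ has a handle decomposition with the same numbers of handles, and its boundary is $M\#-M$.

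The union of the 0-handle and the 1-handles has boundary $\#^g(S^1\times S^2)$, which is 0-surgery on a $g$-component unlink. The 2-handles contribute $g$ more surgery curves. So $M\#-M$ is obtained by surgery on a link $L$ with $2g$ components, of which $g$ form a 0-framed unlink.

The linking matrix of $L$ defines a form on $\mathbb R^{2g}$ that vanishes on a subspace of dimension $g$. A definite subspace meets this subspace trivially, so $\sigma_\pm\le g$. By Proposition 3,
$$\tau_M\overline{\tau_M}=\tau_{M\#-M}=\frac{F_L}{D^g}\,F_+^{\,g-\sigma_+}F_-^{\,g-\sigma_-}\in\mathbb Z[\xi].$$

**Step 3: conclusion.** By Step 1, write $\tau_M=a/\pi^k$ with $a\in\mathbb Z[\xi]$ and $k\ge0$ minimal. Suppose $k>0$. By Step 2, the prime $\pi$ divides $a\bar a$, so it divides $a$ or $\bar a$. Since $\bar\pi=-\xi^{-1}\pi$, it divides $a$ in either case. This contradicts the minimality of $k$. Hence $\tau_M\in\mathbb Z[\xi]$. ∎

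## Appendix. The invariant is well defined

This is the standard argument; compare [L, §§2–3]. It uses only Sections 2 and 3.

The map $\mu\mapsto-w_0\mu$ preserves $\Lambda$ and $d_\mu$. So $\omega$ is self-dual, and $F_L$ does not depend on the orientation of $L$.

By the Kirby–Fenn–Rourke theorem [FR], two surgery links for the same oriented manifold are related by isotopy and by the following move and its inverse: delete an unknotted component of framing $\pm1$, and give the bundle of framed strands through it a full $\mp1$ twist. This move $L\to L'$ lowers $\sigma_\pm$ by one and preserves $\sigma_\mp$. By mirror symmetry, it suffices to prove that $F_+\ne0$ and that $F_L=F_+F_{L'}$ for the move with framing $+1$.

A $+1$-framed unknot coloured $\omega$ is equivalent to a 0-framed unknot coloured
$$\omega_+=\sum_{\mu\in\Lambda}\theta_\mu d_\mu\chi_\mu .$$
From now on all scalars are specialised. The function $\theta_\mu=\xi^{(|\mu|^2-|\rho|^2)/2}$ on $P$ is $W_r$-invariant, and
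$$\theta_{\mu+\beta}=\theta_\mu\,\xi^{(\mu|\beta)+|\beta|^2/2}\qquad(\beta\in Y). \tag{9}$$
Put $\gamma=\sum_{\mu\in P/rY}\theta_\mu$. By (9) and (4),
$$\gamma\bar\gamma=\sum_{\beta\in Y/rY}\xi^{|\beta|^2/2}\sum_{\mu\in P/rY}\xi^{(\mu|\beta)}=r^\ell,$$
so $\gamma\neq0$. Repeat the computation (6) with the invariant factor $\theta_\mu$ inserted, and apply (9):
$$
\begin{aligned}
\psi^2d_\nu\,\omega_+(\nu)&=\sum_{w}\varepsilon(w)\sum_{\mu\in P/rY}\theta_\mu\,\xi^{(\mu|\rho+w\nu)}
=\gamma\sum_w\varepsilon(w)\,\xi^{-|\rho+w\nu|^2/2}\\
&=\gamma\,v^{-2|\rho|^2}\theta_\nu^{-1}S(-\rho,\nu)
=\varepsilon(w_0)\,\gamma\,v^{-2|\rho|^2}\,\psi\,d_\nu\,\theta_\nu^{-1}.
\end{aligned}
$$
Taking $\nu=\rho$ shows that $F_+=\omega_+(\rho)\ne0$. The formula then reads
$$d_\nu\,\omega_+(\nu)=F_+\,d_\nu\,\theta_\nu^{-1}.$$
A full negative twist on a bundle of strands acts as $[(\theta_\nu^{-1})_\nu]$. Applying Lemma 1 to a disc spanning the deleted component gives
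$$F_L=\sum_\nu t_\nu d_\nu\,\omega_+(\nu)=F_+\sum_\nu t_\nu d_\nu\,\theta_\nu^{-1}=F_+F_{L'}. \qquad ∎$$
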